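\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\tO}{\tilde O}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Tracking the Densest Subgraph of a Dynamic Graph Stream\\ in Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the densest subgraph problem on a stream of edge insertions and deletions. McGregor, Tench, Vorotnikova and Vu (MFCS 2015) obtained a $(1+\epsilon)$ approximation of the maximum density $d^*$ in $\tO(n)$ space, and asked how accurately $d^*$ can be tracked while the stream is running. We maintain a $(1+\epsilon)$ approximation with polylogarithmic worst-case update time, for both undirected and directed graphs, and we need less space: $\tO(n/d_0)$ suffices whenever $d^*\ge d_0$. For directed graphs the best previous space bound was $\tO(n^{3/2})$, even for a single answer at the end of the stream. The same algorithm gives an $\alpha$ approximation in $\tO(n/\alpha^2)$ space. For undirected graphs we show that both bounds are optimal up to polylogarithmic factors, the second on streams that may temporarily contain parallel edges. Finally, we show that \emph{finding} an $\alpha$-approximate directed densest subgraph takes $\tilde\Theta(n^{3/2}/\alpha^4)$ space for all $\alpha\le n^{1/8}$. So when there are deletions, an algorithm with $\tO(n)$ space can always know the maximum directed density up to a factor $1+\epsilon$, but cannot exhibit a subgraph that comes within a factor $n^{1/8-\Omega(1)}$ of it.
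\end{abstract}

\section{Introduction}

A dynamic graph stream describes a graph on $n$ known nodes by a sequence of edge insertions and deletions. An algorithm reads the sequence once and has too little memory to store the graph. Many problems can be solved in this model in $\tO(n)$ space,\footnote{The notation $\tO$ and $\tilde\Theta$ hides factors polynomial in $\log n$ and $1/\epsilon$. Streams have length $\poly(n)$ and do not depend on the random choices of the algorithm. The graph is simple at all times unless we say otherwise. ``With high probability'' means with probability $1-n^{-c}$ for any desired constant $c$. Logarithms are to base 2.} including connectivity \cite{AGM} and spectral sparsification \cite{KLMMS}; see the survey \cite{McG}. Most of these algorithms answer once, after an expensive decoding step. Bhattacharya, Henzinger, Nanongkai and Tsourakakis \cite{BHNT} proposed a more demanding goal: use small space, and also have the answer ready after every update. The problem they chose was densest subgraph.

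For an undirected graph $G=(V,E)$, let $e(U)$ be the number of edges inside $U\subseteq V$. For a directed graph, let $e(S,T)$ be the number of arcs from $S\subseteq V$ to $T\subseteq V$. The \emph{maximum density} is
\[
d^*=\max_{U}\frac{e(U)}{|U|}\quad\text{(undirected)},\qquad\qquad
d^*=\max_{S,T}\frac{e(S,T)}{\sqrt{|S||T|}}\quad\text{(directed)},
\]
where the sets are nonempty. The directed definition is due to Kannan and Vinay \cite{KV}, and both quantities can be computed in polynomial time \cite{Cha}. If there are $m\ge1$ edges then, in either case, $d^*\ge m/n$ and $d^*\ge1/2$. An \emph{$\alpha$ approximation} is a number between $d^*/\alpha$ and $d^*$.

\subsection{Our Results and Previous Work}

Our main result, Theorem~\ref{thm:main}, is a single-pass algorithm that keeps a running estimate of $d^*$ for an undirected or directed graph. It takes a parameter $s\ge1$ and has the following guarantees.
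\begin{itemize}
\item {\em Space:} $\tO(s)$.
\item {\em Per-update time:} $\tO(1)$ in the worst case, including the time to refresh the estimate.
\item {\em Accuracy:} The estimate never exceeds $d^*$. It is a $(1+\epsilon)$ approximation at every time at which $m\le s\,(d^*)^2$.
\end{itemize}
With $s=2n$ the estimate is always accurate. With $s=n/d_0$ it is accurate whenever $d^*\ge d_0$, so denser graphs need \emph{less} space. With $s=2n/\alpha^2$ we obtain an $\alpha$ approximation at all times. The last two bounds are optimal up to polylogarithmic factors in the senses made precise in Theorems~\ref{thm:promise} and~\ref{thm:alpha}.

We also determine the cost of reporting the subgraph itself.
\begin{itemize}
\item {\em Undirected graphs:} With $\tO(n)$ space and $\tO(1)$ update time, a $(1+\epsilon)$-approximate subgraph can be listed at any moment, in $\tO(1)$ time per node (Theorem~\ref{thm:list}).
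\item {\em Directed graphs:} An $\alpha$-approximate pair $(S,T)$ can be found in $\tO(n+n^{3/2}/\alpha^4)$ space, and $\Omega(n^{3/2}/\alpha^4)$ bits are necessary (Theorem~\ref{thm:directed}). The best approximation achievable in $\tO(n)$ space is therefore $\tilde\Theta(n^{1/8})$.
\end{itemize}

For undirected graphs, Bhattacharya et al.~\cite{BHNT} maintained a $(4+\epsilon)$ approximation in $\tO(n)$ space and $\tO(1)$ amortized time. McGregor et al.~\cite{MTVV} and, independently, Esfandiari, Hajiaghayi and Woodruff \cite{EHW} showed that a uniform sample of $\tO(n)$ edges gives a $(1+\epsilon)$ approximation at the end of the stream. The first of these papers closes by asking for a better running estimate. Sawlani and Wang \cite{SW} later maintained a $(1+\epsilon)$ approximation in $\tO(1)$ worst-case time, but they store the entire graph. We use their data structure. Combining it with edge sampling is not difficult, and that is essentially Theorem~\ref{thm:list}. The new content of Theorem~\ref{thm:main} is that it goes below $n$ space and that it covers directed graphs.

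Space $\tO(n/d_0)$ was previously achieved by Eden, Mossel and Ron \cite{EMR}, with $O(\log n)$ passes and an $O(\log^2n)$ approximation. In such small space one has to be content with the value, since returning the subgraph needs $\Omega(n)$ bits even in dense graphs \cite{LNSW}. Bahmani, Kumar and Vassilvitskii \cite{BKV} state a lower bound of $\Omega(n/\alpha^2)$ for $\alpha$ approximation. As we understand their reduction, $n$ there counts gadgets of $\Theta(\alpha)$ nodes each, so in terms of nodes it gives $\Omega(n/\alpha^3)$. Theorem~\ref{thm:alpha} proves the exponent 2 in terms of nodes by a different argument.

For directed graphs, uniform edge sampling gives a $(1+\epsilon)$ approximation in $\tO(n^{3/2})$ space \cite{EHW}, and we know of no better bound that allows deletions. For streams of insertions, $\tO(n)$ space was recently shown to give an $O(\log n)$ approximation \cite{MPQR} and then a $(1+\epsilon)$ approximation \cite{MP}. Our results show that with deletions the same accuracy is possible for the value and impossible for the subgraph.

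\subsection{Our Approach and Paper Outline}

We sample nodes rather than edges. Section~\ref{sec:sample} shows that keeping each node with probability $\tO(1/d^*)$ scales the maximum density by that same factor, while only $\tO(m/(d^*)^2)$ edges survive. For a directed graph we sample tails and heads at different rates. This turns an unbalanced dense pair $(S,T)$ into a balanced one, and reduces the directed problem to the undirected problem. Random induced subgraphs have been used before for maximum cut and related problems \cite{BHHS,BDV}. The fact that they have small degeneracy has been used for coloring \cite{BCG}. The parameter $z$ below, which fixes the ratio $|S|/|T|$, comes from \cite{Cha,SW}.

Section~\ref{sec:alg} maintains the sample under deletions. The sample may be far too large for long periods, and it must be available as soon as it becomes small again.

Section~\ref{sec:lower} proves the lower bounds for estimation. The main step writes a random biclique as a signed sum of three sparse graphs and an error term, and shows that a small memory cannot notice any of the four. It combines the Hellinger distance method of \cite{BJKS} with Fourier analysis over a random shift of the input, as in \cite{HLY}.

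Section~\ref{sec:directed} treats the problem of finding a directed subgraph. The lower bound hides a star in a sparse graph. Its deletion pattern follows Dark and Konrad \cite{DK} and Konrad's lower bound for finding the neighbors of a high-degree node \cite{Kon}.

Throughout, $1/n\le\epsilon\le1/2$. (For smaller $\epsilon$ we can afford to store the graph.) We set
\[
j=\lceil C_1\epsilon^{-1}\log n\rceil\qquad\text{and}\qquad K=\lceil C_2\epsilon^{-2}\log n\rceil
\]
for sufficiently large constants $C_1\ll C_2$. We ignore the rounding of probabilities to $O(\log n)$ bits.

\section{Sampling Nodes Preserves Maximum Density}\label{sec:sample}

We first put the two kinds of graph on the same footing. For a directed graph with at least one arc and for $z>0$, define
\[
d_z=\max_{S,T}\frac{e(S,T)}{|S|/z+z|T|}\ .
\]
We view an undirected graph as a directed graph by replacing each edge with two opposite arcs.

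\begin{lemma}\label{lem:z}
For an undirected graph, $d^*=d_1$. For a directed graph, $d^*=2\max_z d_z$, and the maximum is attained at some $z$ with $1/d^*\le z\le d^*$.
\end{lemma}
\begin{proof}
In the undirected case, taking $S=T$ shows that $d_1\ge d^*$. Conversely, $e(S,T)\le e(S\cup T)+e(S\cap T)\le d^*(|S|+|T|)$.

In the directed case, $|S|/z+z|T|\ge2\sqrt{|S||T|}$, with equality at $z=\sqrt{|S|/|T|}$. In an optimal pair every node of $S$ has an arc into $T$ and every node of $T$ has an arc from $S$. So $e(S,T)\ge\max(|S|,|T|)$, which gives $d^*\ge\max(z,1/z)$.
\end{proof}

We use the following tail bound of Schmidt, Siegel and Srinivasan \cite{SSS}, and include its short proof.

\begin{lemma}\label{lem:tail}
Let $X$ be a sum of $k$-wise independent random variables in $[0,1]$, and let $\mu>0$ satisfy $\E X\le\mu$. Then $\prob{X\ge(1+\epsilon)\mu+k}\le(1+\epsilon)^{-k}$.
\end{lemma}
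\begin{proof}
Let $P$ be the sum, over all ordered $k$-tuples of distinct variables, of their product. Then $\E P\le\mu^k$. If $X\ge k$ then $P\ge(X-k)^k$, since removing fewer than $k$ variables reduces the sum by less than $k$. Apply Markov's inequality to $P$.
\end{proof}

\paragraph{The Sample.} Fix $c,z>0$. Give every node $u$ a number $X_u\in\{\lfloor c/z\rfloor,\lceil c/z\rceil\}$ of \emph{tail copies}, with $\E X_u=c/z$. Give every node $v$ a number $Y_v\in\{\lfloor cz\rfloor,\lceil cz\rceil\}$ of \emph{head copies}, with $\E Y_v=cz$. The $X_u$ are determined by one $j$-wise independent hash function and the $Y_v$ by a second, independent one. Let $H$ be the \emph{undirected} bipartite graph that joins every tail copy of $u$ to every head copy of $v$ whenever $(u,v)$ is an arc. When $c/z$ and $cz$ are at most 1, this is ordinary node sampling. The expected number of edges of $H$ is $c^2$ times the number of arcs. Write $d^*(H)$ for its maximum density.

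\begin{lemma}\label{lem:sample}
\begin{enumerate}
\item[(a)] With high probability, $d^*(H)\le(1+\epsilon)cd_z+j$.
\item[(b)] If $cd_z\ge36/\epsilon^2$, then $d^*(H)\ge(1-\epsilon)cd_z$ with probability at least $3/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Give every tail a capacity of $d_z/z$ and every head a capacity of $zd_z$. By the definition of $d_z$, the size of any set of arcs is at most the total capacity of its tails and heads. So, by the max-flow min-cut theorem, each arc $(u,v)$ can be split into nonnegative shares $x_{uv}+y_{uv}=1$ with
\[
\sum_v x_{uv}\le d_z/z\quad\text{for all }u,\qquad\qquad\sum_u y_{uv}\le zd_z\quad\text{for all }v.
\]
Split each edge of $H$ in the same way as the arc it comes from. A tail copy of $u$ receives a load of $\sum_v x_{uv}Y_v$. This is a sum of $j$-wise independent variables in $[0,1]$, some of them constant, and its mean is at most $cd_z$. The same is true of the load $\sum_u y_{uv}X_u$ on a head copy of $v$. By Lemma~\ref{lem:tail} and a union bound over these $2n$ sums, all loads are at most $(1+\epsilon)cd_z+j$ with high probability. The number of edges inside a set of nodes of $H$ is at most the total load on that set.

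(b) Let $(S,T)$ attain $d_z$. Write $w=|S|/z+z|T|$ and $e=e(S,T)=d_zw$. Since $e\le|S||T|\le w^2/4$, we have $w\ge4d_z$. Consider the subgraph of $H$ on the tail copies of $S$ and the head copies of $T$. Let it have $N$ nodes and $M$ edges.

We have $\Var X_u\le c/z$ and $\Var Y_v\le cz$. Hence $\E N=cw$ and $\Var N\le cw$. Next, $\E M=c^2e$. Put $\xi_u=X_u-c/z$ and $\zeta_v=Y_v-cz$, and let $\deg$ denote degrees in the pair $(S,T)$. Then
\[
M-c^2e=cz\sum_{u\in S}\deg(u)\,\xi_u+\frac cz\sum_{v\in T}\deg(v)\,\zeta_v+\sum_{(u,v)}\xi_u\zeta_v\ ,
\]
where the last sum is over the arcs from $S$ to $T$. All the terms on the right are pairwise uncorrelated. Also $\sum_u\deg(u)^2\le e|T|$ and $\sum_v\deg(v)^2\le e|S|$. Therefore
\[
\Var M\le c^3ze|T|+c^3e|S|/z+c^2e=c^3ew+c^2e\ .
\]
Since $cw\ge4cd_z\ge1$, it follows that
\[
\frac{\Var M}{(\E M)^2}\le\frac{2}{cd_z}\qquad\text{and}\qquad\frac{\Var N}{(\E N)^2}\le\frac1{4cd_z}\ .
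\]
By Chebyshev's inequality, $M$ and $N$ are both within a factor $1\pm\epsilon/2$ of their means, except with probability $9/(\epsilon^2cd_z)\le1/4$. In that case $M/N\ge(1-\epsilon)cd_z$.
\end{proof}

Neither part takes a union bound over subsets. This is why hash functions of polylogarithmic size are enough.

\section{Maintaining the Estimate in a Dynamic Stream}\label{sec:alg}

In this section we prove our main theorem.

\begin{theorem}\label{thm:main}
For every $s\ge1$ there is a single-pass algorithm for undirected or directed dynamic graph streams that uses $\tO(s)$ space and $\tO(1)$ worst-case time per update, and maintains a number $\hat d$ with the following property. With high probability, after every update, $\hat d\le d^*$, and moreover $\hat d\ge d^*/(1+\epsilon)$ if $m\le s\,(d^*)^2$.
\end{theorem}

\begin{corollary}\label{cor:main}
With $\tO(1)$ worst-case update time, one can maintain with high probability:
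\begin{enumerate}
\item[(i)] a $(1+\epsilon)$ approximation at all times, in $\tO(n)$ space;
\item[(ii)] a $(1+\epsilon)$ approximation at all times at which $d^*\ge d_0$, in $\tO(n/d_0)$ space, for any $1\le d_0\le n$;
\item[(iii)] an $\alpha$ approximation at all times, in $\tO(1+n/\alpha^2)$ space, for any $\alpha\ge2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Recall that $m\le nd^*$, and that $d^*\ge1/2$ if $m\ge1$. For (i) take $s=2n$, and for (ii) take $s=n/d_0$. For (iii) take $s=\lceil2n/\alpha^2\rceil$ and $\epsilon=1/2$. Report $0$ if $m=0$, and otherwise report $\max(\hat d,m/n,1/2)$. If neither $m/n$ nor $1/2$ is an $\alpha$ approximation, then $m<nd^*/\alpha$ and $\alpha<2d^*$, so $m\le s(d^*)^2$.
\end{proof}

There are two obstacles to using Lemma~\ref{lem:sample} in a stream.
\begin{enumerate}
\item The right values of $c$ and $z$ change over time. We therefore keep samples for many values, and most of these samples are too large to store.
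\item A sample can go from being too large to being the one we need, and there is no time to decode a sketch when this happens.
\end{enumerate}
We deal with both by always holding an explicit \emph{subgraph} of each sample. A subgraph can only underestimate the density, so we never need to know which sample is the right one.

\subsection{Keeping Part of a Set Visible}

The next lemma uses the cells of an invertible Bloom lookup table \cite{GM}. Hashing into buckets to obtain fast updates also appears in \cite{BHNT,MTVV}.

\begin{lemma}\label{lem:visible}
Let $F$ be a set in a universe of size $\poly(n)$, subject to insertions and deletions, and let $t\ge1$ be an integer. In $\tO(t)$ space and $\tO(1)$ worst-case time per update, we can explicitly maintain a set $F'\subseteq F$ of size $O(t\log n)$ that changes in $O(\log n)$ elements per update. At any fixed time at which $|F|\le t$, we have $F'=F$ with high probability.
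\end{lemma}
\begin{proof}
Take $O(\log n)$ tables of $2t$ cells, each with its own pairwise independent hash function. A cell stores the number of elements of $F$ that hash to it and the sum of their identifiers. A cell whose count is 1 reveals its element. Let $F'$ be the set of revealed elements. We keep it in a balanced search tree, along with the number of cells that reveal each element. An update changes one cell in each table, and that cell starts or stops revealing at most one element. If $|F|\le t$, then a given element is alone in its cell with probability at least $1/2$, independently in each table.
\end{proof}

We call $t$ the \emph{capacity} and $F'$ the \emph{visible} set. The contents of the tables are a linear function of $F$. So the lemma still applies if elements had several copies earlier in the stream.

We pass the visible edges to the following data structure.

\begin{theorem}[Sawlani and Wang \cite{SW}; see also \cite{CQ}]\label{thm:sw}
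For an undirected graph with $N$ nodes and at most $M$ edges, there is a data structure of size $(N+M)\poly(\epsilon^{-1}\log N)$ that maintains a $(1+\epsilon)$ approximation of the maximum density, with worst-case time $\poly(\epsilon^{-1}\log N)$ per edge insertion or deletion. On request, it lists a $(1+\epsilon)$-approximate densest subgraph in time $\poly(\epsilon^{-1}\log N)$ per node listed.
\end{theorem}

When there are at most $M$ visible edges we may take $N=2M$. To do so, we give a node a name in $[2M]$ when it acquires a visible edge, and release the name when it has none.

\subsection{The Algorithm}

\begin{enumerate}
\item {\em Pre-Processing:} Let $\lambda$ range over the powers of two in $[1/2,n]$. For a directed graph, let $z$ range over the integer powers of $1+\epsilon$ in $[1/(8\lambda),8\lambda]$. For an undirected graph, let $z=1$. For each pair $(\lambda,z)$, create $O(\log n)$ independent instances. An instance consists of:
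\begin{itemize}
\item the two hash functions that define a sample $H$ with parameters $c=K/\lambda$ and $z$;
\item the tables of Lemma~\ref{lem:visible} for the edges of $H$, with capacity $\lceil128K^2s\rceil$;
\item the data structure of Theorem~\ref{thm:sw} for the visible subgraph of $H$.
\end{itemize}
\item {\em On Each Update:} In every instance, insert or delete the corresponding edges of $H$, and forward the changes in the visible subgraph to the data structure.
\item {\em Refreshing the Estimate:} An instance whose data structure reports $\tilde d$ proposes the value
\[
\frac{\tilde d-j}{(1+\epsilon)c}\ .
\]
Let $\hat D$ be the largest proposal, or $0$ if all proposals are negative. Report $\hat d=\hat D$ for an undirected graph and $\hat d=2\hat D$ for a directed graph.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are $\tO(1)$ instances, and each uses $\tO(s)$ space. Since $cz$ and $c/z$ are at most $8K$, an arc gives rise to at most $(8K)^2$ edges of $H$. Hence an update takes $\tO(1)$ time.

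Fix a time with $m\ge1$; if $m=0$ then $\hat d=0$. Let $D=d_1$ in the undirected case and $D=\max_zd_z$ in the directed case. By Lemma~\ref{lem:z} it suffices to compare $\hat D$ with $D$. In every instance $\tilde d\le d^*(H)$. So by Lemma~\ref{lem:sample}(a), with high probability every proposal is at most $D$.

Now suppose that $m\le s(d^*)^2$. Take the $\lambda$ with $\lambda\le D<2\lambda$, so that $d^*<4\lambda$. Changing $z$ by a factor of at most $1+\epsilon$ changes $d_z$ by at most that factor. So by Lemma~\ref{lem:z}, one of our values of $z$ has $d_z\ge D/(1+\epsilon)$. For this pair $(\lambda,z)$ we have $cd_z\ge K/2$, and the expected number of edges of $H$ is at most
\[
2mc^2\le2s(4\lambda)^2K^2/\lambda^2=32K^2s\ .
\]
By Markov's inequality and Lemma~\ref{lem:sample}(b), with probability at least $1/2$ the sample is within capacity and has $d^*(H)\ge(1-\epsilon)cd_z$. With high probability this happens in some instance, and all of that instance's sample is visible. Since $j\le\epsilon K$, its proposal is at least $(1-O(\epsilon))D$. Take a union bound over all times and rescale $\epsilon$.
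\end{proof}

\subsection{Reporting an Undirected Subgraph}

A node sample contains only a small part of the densest subgraph. To list all of it we return to the edge sampling of \cite{MTVV,EHW}. That analysis takes a union bound over all subsets, so we need a hash function that is both fast and strong enough for such a bound.

\begin{theorem}\label{thm:list}
For undirected dynamic graph streams there is an algorithm with $\tO(n)$ space and $\tO(1)$ worst-case update time that, with high probability, can at any time list a set $U$ with $e(U)/|U|\ge d^*/(1+\epsilon)$ in time $\tO(|U|)$.
\end{theorem}
\begin{proof}
Give each node $u$ its own $17K$-wise independent hash function $h_u:V\to\mathbb Z_P$, for a large prime $P=\poly(n)$. The sample at rate $q$ consists of the edges $\{u,v\}$ with $(h_u(v)+h_v(u))\bmod P<qP$. For each power of two $q\in[1/n,1]$, keep $O(\log n)$ independent samples. Maintain each one using Lemma~\ref{lem:visible}, with capacity $16Kn$, and Theorem~\ref{thm:sw}.

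On a request, get a 2 approximation $\hat d$ from Corollary~\ref{cor:main}(i). Take the smallest $q$ with $q\ge\min(1,K/\hat d)$, so that $qd^*\le4K$. Among the samples at rate $q$, choose the one with the largest reported density, and list its dense subgraph. If $q=1$ then $m\le4Kn$, so the whole graph is visible and we are done. Assume from now on that $q<1$, so that $qd^*\ge K$.

Order the nodes so that each has at most $2d^*$ later neighbors, by repeatedly removing a node of minimum degree. Reveal the functions $h_u$ from the last node to the first. Given the later functions, the edges from $u$ to later nodes are sampled $17K$-wise independently. By Lemma~\ref{lem:tail}, with high probability every node has at most $17K$ such edges in the sample. Call this event $\mathcal G$.

Fix a set $U$. For $u\in U$, let $W_u$ count the sampled edges from $u$ to later nodes of $U$, and let $\mu_u=\E W_u$. Given the later functions,
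\[
\E\left[(1+\epsilon)^{W_u}\,\mathbf 1_{W_u\le17K}\right]\le\sum_{i\le17K}\epsilon^i\,\E\binom{W_u}{i}\le\exp(\epsilon\mu_u)\ .
\]
So the number $\hat e(U)$ of sampled edges inside $U$ satisfies $\E[(1+\epsilon)^{\hat e(U)}\mathbf 1_{\mathcal G}]\le\exp(\epsilon q\,e(U))$. By Markov's inequality and a union bound over the at most $n^k$ sets of each size $k$, with high probability
\begin{equation}\label{eq:forall}
\hat e(U)\le(1+\epsilon)q\,e(U)+j|U|\qquad\text{for all }U.
\end{equation}

Edges are sampled pairwise independently. By Chebyshev's and Markov's inequalities, with probability at least $1/2$ a sample is within capacity and contains a subgraph of density at least $(1-\epsilon)qd^*$. So with high probability the listed set has $\hat e(U)\ge(1-O(\epsilon))qd^*|U|$. Since $j\le\epsilon qd^*$, inequality \eqref{eq:forall} gives $e(U)\ge(1-O(\epsilon))d^*|U|$. Rescale $\epsilon$.
\end{proof}

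\section{The Space Cannot Be Reduced}\label{sec:lower}

Both bounds in this section hold even if only one answer is required, at the end of the stream, with probability $2/3$. The first is a routine variant of the reduction in \cite{BKV}.

\begin{theorem}\label{thm:promise}
Let $d_0\le n/16$ be a positive integer. Approximating $d^*$ within a factor less than 2, under the promise that $d^*\ge d_0$, requires $\Omega(n/d_0)$ bits. This holds for undirected and for directed graphs, even without deletions.
\end{theorem}
\begin{proof}
Take $\lfloor n/(8d_0)\rfloor$ disjoint copies of $K_{4d_0,4d_0}$, and split each into two $2d_0$-regular halves. One half of the first copy is always inserted. The other copies are indexed by the elements of a set disjointness instance. Alice inserts the first half of each copy in her set, and Bob inserts the second half of each copy in his. Then $d^*=d_0$ if the sets are disjoint, and $d^*=2d_0$ otherwise. Directing all edges from left to right doubles both values. Set disjointness needs linear communication \cite{Raz}.
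\end{proof}

For large approximation factors we let edges have several copies during the stream. Our algorithm handles such streams, by the remark after Lemma~\ref{lem:visible}.

\begin{theorem}\label{thm:alpha}
Consider streams of polynomial length that may contain parallel edges at intermediate times and that end in a simple undirected graph. A single-pass $\alpha$ approximation of $d^*$ requires $\Omega(n/(\alpha\log n)^2)$ bits.
\end{theorem}

\paragraph{The Hard Distribution.} Let $t=\lceil3\alpha\log n\rceil$, let $N$ be the largest multiple of $t$ with $N\le n/2$, and let $k=\lfloor N/(100t^2)\rfloor$. We will show that $\Omega(k)$ bits are needed, and we may assume that $k\ge1$.

Our graphs are bipartite with $N$ nodes on each side, and we identify them with $N\times N$ integer matrices. Write $[a,b]$ for the single edge from $a$ to $b$. Divide each side into $t$ equal classes. For $x,y\in[t]$, draw $a_x$ and $a_{xy}$ uniformly from left class $x$, and draw $b_y$ and $b_{xy}$ uniformly from right class $y$, all independently. Define
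\[
Q=\sum_{x,y}[a_x,b_y],\qquad Z_1=\sum_{x,y}[a_x,b_{xy}],\qquad Z_2=\sum_{x,y}[a_{xy},b_y],\qquad Z_3=\sum_{x,y}[a_{xy},b_{xy}]\ .
\]
Thus $Q$ is a copy of $K_{t,t}$, while $Z_1$ and $Z_2$ are unions of random stars and $Z_3$ consists of independent random edges. Let $Z_4$ be a single uniformly random edge.

A \emph{piece of type $r$} is the zero matrix with probability $1/2$, and a fresh copy of $Z_r$ otherwise. Let $\ell_1=\ell_2=\ell_3=k$ and $\ell_4=kt^2$. Let $F$ be the sum of $\ell_r$ independent pieces of each type $r$, all independent of $Q$. The final graph will be either $F$ or $F+Q$.

\begin{lemma}\label{lem:gap}
With probability at least $1-1/400-o(1)$, the graph $F+Q$ is simple and $F$ has maximum density at most $\log n$.
\end{lemma}
\begin{proof}
No piece repeats an edge, and neither does $Q$. The expected multiplicity of a given pair in $F+Q$ is at most $(4k+1)t^2/N^2\le1/(20N)$. The summands are independent, so the probability that some pair occurs twice is at most $N^2/(20N)^2=1/400$.

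Charge each edge in a piece of type 2 to its left endpoint, and every other edge of $F$ to its right endpoint. Given which pieces are nonzero, the charged endpoints are independent, and each node has expected charge at most $3kt^2/N\le0.03$. So a given node has charge at least $\log n$ with probability at most $0.03^{\log n}\le n^{-5}$. The density of any subgraph is at most the maximum charge.
\end{proof}

The graph $F+Q$ has maximum density at least $t/2>\alpha\log n$. So an $\alpha$ approximation distinguishes the two cases.

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
Suppose that the algorithm uses $\sigma$ bits. Let $L=n^3$, and let $Y$ be uniform in the group $\mathbb Z_L^{N\times N}$, whose entries we represent by $0,\dots,L-1$. The stream first inserts $(Y+F)\bmod L$ or $(Y+F+Q)\bmod L$, and then deletes $Y$. With probability $1-o(1)$ no entry wraps around, and then the stream is legal and ends in $F$ or $F+Q$. We can therefore fix the algorithm's random bits so that the probabilities of answering ``dense'' in the two cases differ by at least $1/4$.

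Let $M(X)$ be the memory state after inserting the matrix $X\in\mathbb Z_L^{N\times N}$. Let $P_Y$ be the distribution of $M(Y+F)$ over the choice of $F$, and let $\psi(Y)=\sqrt{P_Y}$ be its coordinatewise square root. For an integer matrix $Z$, define
\[
\Delta(Z)=\E_Y\|\psi(Y+Z)-\psi(Y)\|_2^2\ .
\]
The answer is a function of the memory state and $Y$. Hence the expected total variation distance between $P_{Y+Q}$ and $P_Y$ is at least $1/4$. This distance is at most $\|\psi(Y+Q)-\psi(Y)\|_2$, so
\begin{equation}\label{eq:far}
\E\,\Delta(Q)\ge1/16\ .
\end{equation}

\emph{Sparse shifts are hardly noticed.} Let $R$ be one more piece of type $r$. Then $F+R$ contains $\ell_r+1$ independent, identically distributed pieces of that type. By symmetry and the superadditivity of mutual information over independent variables,
\[
I(M(Y+F+R);R\mid Y)\le\sigma/\ell_r\ .
\]
The left side is the expected Kullback--Leibler divergence of $P_{Y+R}$ from the mixture $\bar P_Y=\E_RP_{Y+R}$. The divergence is at least the squared Euclidean distance between the square roots. Since $R$ is zero with probability $1/2$,
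\[
\E\,\big\|\psi(Y)-\sqrt{\bar P_Y}\big\|_2^2+\E\,\big\|\psi(Y+Z_r)-\sqrt{\bar P_Y}\big\|_2^2\le2\sigma/\ell_r\ .
\]
By the triangle inequality,
\begin{equation}\label{eq:near}
\E\,\Delta(Z_r)\le4\sigma/\ell_r\qquad\text{for }r=1,2,3,4.
\end{equation}

\emph{The remainder is hardly noticed.} Let $W=Q-Z_1-Z_2+Z_3$, where all four matrices are built from the same draws. By Parseval's identity,
\[
\Delta(Z)=\sum_\theta\|\hat\psi(\theta)\|_2^2\;\big|e^{\mathrm i\langle\theta,Z\rangle}-1\big|^2\ ,
\]
where $\theta$ ranges over the matrices whose entries are multiples of $2\pi/L$ in $(-\pi,\pi]$. Fix $\theta$. Then $\langle\theta,W\rangle=\sum_{x,y}\xi_{xy}$, where
\[
\xi_{xy}=\theta(a_x,b_y)-\theta(a_x,b_{xy})-\theta(a_{xy},b_y)+\theta(a_{xy},b_{xy})\ .
\]
If $x\ne x'$, then exchanging $a_x$ with $a_{xy}$ preserves the joint distribution, negates $\xi_{xy}$, and leaves $\xi_{x'y'}$ unchanged. If $y\ne y'$, the same is true of exchanging $b_y$ with $b_{xy}$. Hence $\E[\xi_{xy}\xi_{x'y'}]=0$ whenever $(x,y)\ne(x',y')$.

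Each of the four terms of $\xi_{xy}$ evaluates $\theta$ at a uniformly random pair from classes $x$ and $y$. We have $|e^{\mathrm i\phi}-1|\le|\phi|$ for all real $\phi$, and $|\phi|\le(\pi/2)|e^{\mathrm i\phi}-1|$ for $|\phi|\le\pi$. So
\[
\E\big|e^{\mathrm i\langle\theta,W\rangle}-1\big|^2\le\sum_{x,y}\E\,\xi_{xy}^2\le16t^2\,\E\langle\theta,Z_4\rangle^2\le4\pi^2t^2\,\E\big|e^{\mathrm i\langle\theta,Z_4\rangle}-1\big|^2\ .
\]
Summing over $\theta$ and using \eqref{eq:near} gives $\E\,\Delta(W)\le4\pi^2t^2\,\E\,\Delta(Z_4)=O(\sigma/k)$.

Finally, $\sqrt\Delta$ is subadditive and $\Delta(-Z)=\Delta(Z)$, because $Y$ is uniform on a group. Since $Q=Z_1+Z_2-Z_3+W$,
\[
\E\,\Delta(Q)\le4\,\E\left[\Delta(Z_1)+\Delta(Z_2)+\Delta(Z_3)+\Delta(W)\right]=O(\sigma/k)\ .
\]
Together with \eqref{eq:far}, this gives $\sigma=\Omega(k)$.
\end{proof}

\section{Deletions Make Directed Subgraphs Hard to Find}\label{sec:directed}

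Write $d(S,T)=e(S,T)/\sqrt{|S||T|}$. In this section the task is to output, at the end of the stream, a pair with $d(S,T)\ge d^*/\alpha$. The graph is again simple at all times.

\begin{theorem}\label{thm:directed}
\begin{enumerate}
\item[(a)] For every $\alpha\ge1+\epsilon$, a single-pass algorithm finds such a pair with high probability, using $\tO(n+n^{3/2}/\alpha^4)$ space and polynomial post-processing time.
\item[(b)] For $1\le\alpha\le n^{1/4}/\log n$, every single-pass algorithm that finds such a pair with probability at least $2/3$ uses $\Omega(n^{3/2}/\alpha^4)$ bits.
\end{enumerate}
\end{theorem}

\subsection{The Upper Bound}

The algorithm collects candidate pairs, each with a \emph{score} that is a lower bound on its density, and outputs the candidate with the highest score. We run it both on the graph and on the graph with all arcs reversed. So we may assume that some optimal pair $(S,T)$ has $|S|\ge|T|$.

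\begin{itemize}
\item {\em Candidates from degrees.} Maintain all in-degrees. For each $k$, the pair consisting of $V$ and the $k$ nodes of largest in-degree is a candidate. Its score is its exact density.
\item {\em Candidates from samples.} For all powers of two $p,q\in[1/n,1]$, make $O(\log n)$ independent samples as follows. Select nodes with probability $p$, pairwise independently. Select arcs with probability $q$, $2nj$-wise independently. Keep an arc if both it and its tail are selected. Store the kept arcs using Lemma~\ref{lem:visible}, with capacity $\lceil40K^2(n+n^{3/2}/\alpha^4)\rceil$. Let $\hat e(A,B)$ count the visible arcs from $A$ to $B$. The score of the pair $(A,B)$ is
\[
\frac{\hat e(A,B)}{\sqrt{|A||B|}}\quad\text{if }q=1,\qquad\qquad
\frac{\hat e(A,B)-j(|A|+|B|)}{(1+\epsilon)q\sqrt{|A||B|}}\quad\text{if }q<1.
\]
\end{itemize}
The space is as claimed. A pair of highest score can be found by minimum cut computations, as in \cite{Cha}: try every ratio $z^2=|A|/|B|$, replace $\sqrt{|A||B|}$ by $(|A|/z+z|B|)/2$, and search for the largest feasible score.

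\begin{proof}[Proof of Theorem~\ref{thm:directed}(a)]
Apply Lemma~\ref{lem:tail} with $k=j(|A|+|B|)$ to the selected arcs from $A$ to $B$. There are at most $(2n)^r$ pairs with $|A|+|B|=r$. So by a union bound, with high probability no score exceeds the density of its pair. It remains to find a candidate with a high score.

The best candidate from degrees has density at least $\max(m/n,\,d^*\sqrt{|S|/n})$. We may therefore assume that $m<nd^*/\alpha$ and $|S|<n/\alpha^2$. Put $z=\sqrt{|S|/|T|}$ and $a=e(S,T)/|S|=d^*/z$. Then $1\le z<\sqrt n/\alpha$. Removing a node from $S$ cannot increase the density, so every node of $S$ has at least
\[
e(S,T)\left(1-\sqrt{1-1/|S|}\right)\ge a/2
\]
arcs into $T$.

Take the smallest $p\ge\min(1,K/\min(\alpha,z)^2)$ and the smallest $q\ge\min(1,K/a)$. The expected number of kept arcs is
\[
pqm\le\frac{4K^2\,nz}{\alpha\min(\alpha,z)^2}\le4K^2\left(n+\frac{n^{3/2}}{\alpha^4}\right).
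\]
So with probability at least $9/10$ the sample is within capacity, and then with high probability all of it is visible.

Let $A$ be the set of selected nodes of $S$. If $p=1$, then $A=S$ and $d(A,T)=d^*$. If $p<1$, then $p|S|\ge K|T|$. By Chebyshev's inequality, with probability at least $9/10$ we have $|A|\ge p|S|/2\ge|T|$, and then
\[
d(A,T)\ge\frac a2\sqrt{|A|/|T|}\ge\frac{d^*}2\sqrt{p/2}\ge\frac{2d^*}\alpha\ .
\]
In both cases $|A|\ge|T|$ and $e(A,T)\ge a|A|/2$.

If $q=1$, the score of $(A,T)$ is its density. If $q<1$, then $q\,e(A,T)\ge K|A|/2$. Hence $j(|A|+|T|)\le\epsilon q\,e(A,T)$, and by Chebyshev's inequality at least $(1-\epsilon)q\,e(A,T)$ of the arcs from $A$ to $T$ are kept with probability at least $9/10$. So with probability at least $1/2$ overall, $(A,T)$ has score at least $(1-O(\epsilon))\min(d^*,2d^*/\alpha)$. With high probability this happens for one of the $O(\log n)$ samples. After rescaling $\epsilon$, the score is at least $d^*/\alpha$.
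\end{proof}

\subsection{The Lower Bound}

\paragraph{Basic Approach.} Alice inserts many large stars. Bob deletes almost all of every star but one. The surviving star is then far denser than everything else, so the algorithm must reveal a noticeable fraction of its leaves. Bob can choose any star to be the survivor, and so he learns about the arcs he did not know in all of them.

\paragraph{Details of the Instance.} Let
\[
g=\lceil24\alpha^2\rceil,\qquad D=\left\lfloor\sqrt{n/2}\,/g\right\rfloor,\qquad\Gamma=gD^2,\qquad N=g\Gamma\le n/2\ .
\]
Note that $D=\Theta(\sqrt n/\alpha^2)=\Omega(\log^2n)$ and $N=\Theta(n)$. There are $N$ tail nodes and $N$ other nodes that serve as heads. The heads are divided into $\Gamma$ \emph{groups} of size $g$, and the groups are divided into $B=gD$ \emph{blocks} of $D$ groups each.

Each tail $i$ independently chooses one uniformly random head from every group. Let $X_i$ be the set of heads it chooses, and let $X_{i,b}$ be the part of $X_i$ in block $b$. Alice inserts all the arcs from $i$ to $X_i$, for every $i$, and sends the memory state $M$ to Bob.

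Each tail $i$ also has an independent, uniformly random \emph{hidden block} $J_i$. Bob is given $W_i=(J_i,(X_{i,b})_{b\ne J_i})$ for every $i$. Write $W$ for all of this, and $W_{-i}$ for all of it except $W_i$. To \emph{examine} tail $i$, Bob deletes the arcs of every other tail that lie outside that tail's hidden block, and obtains the algorithm's output $(S_i,T_i)$. This output depends only on $M$, $W_{-i}$ and the algorithm's random bits.

Say that a set $T$ \emph{locates} $X_i$ if
\[
|T\cap X_i|\ge\frac{\max(\Gamma,|T|)}{4\alpha^2}\ .
\]

\begin{lemma}\label{lem:locate}
For each $i$, the set $T_i$ locates $X_i$ with probability at least $2/3-o(1)$. On the other hand, any fixed set locates $X_i$ with probability at most $2^{-6D^2}$.
\end{lemma}
\begin{proof}
After the deletions, every tail other than $i$ has $D$ arcs. The number of these arcs entering a given head is a sum of independent indicators with mean at most $N/(Bg)=D$. So with probability $1-o(1)$, every head receives at most $2D$ of them. In that case they contribute at most $\min(D|S|,2D|T|)\le2D\sqrt{|S||T|}$ to any $e(S,T)$.

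The star at $i$ shows that $d^*\ge\sqrt\Gamma$, and $\sqrt\Gamma/\alpha\ge4D$. So if the output is correct, the star supplies at least half of the required density. Writing $k=|T_i\cap X_i|$, this means that $k\ge\sqrt{\Gamma|T_i|}/(2\alpha)>0$. Square this inequality. Using $|T_i|\ge k$ gives $k\ge\Gamma/(4\alpha^2)$, and using $\Gamma\ge k$ gives $k\ge|T_i|/(4\alpha^2)$.

For a fixed $T$, the size $|T\cap X_i|$ is a sum of independent indicators with mean at most $|T|/g$. The threshold $\tau=\max(\Gamma,|T|)/(4\alpha^2)$ is at least six times this mean. So by the Chernoff bound it is reached with probability at most $2^{-\tau}$, and $\tau\ge6D^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:directed}(b)]
Let $p_i$ be the probability that $T_i$ locates $X_i$. Fix the algorithm's random bits so that the average of the $p_i$ is at least $1/2$. If $T_i$ and $X_i$ were independent, the probability of locating would be at most $2^{-6D^2}$. Applying the data processing inequality for Kullback--Leibler divergence to this event gives
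\[
I(T_i;X_i)\ge6D^2p_i-1\ .
\]

The hidden parts $X_{i,J_i}$ are independent given $W$. So if the algorithm uses $\sigma$ bits, then $\sigma\ge\sum_iI(M;X_{i,J_i}\mid W)$. For each $i$,
\begin{align*}
I(M;X_{i,J_i}\mid W)
&=\frac1B\sum_{b=1}^B I\big(M;X_{i,b}\mid(X_{i,b'})_{b'\ne b},W_{-i}\big)\\
&\ge\frac1B\sum_{b=1}^B I\big(M;X_{i,b}\mid(X_{i,b'})_{b'<b},W_{-i}\big)\\
&=\frac1B\,I(M;X_i\mid W_{-i})\ \ge\ \frac1B\,I(T_i;X_i)\ .
\end{align*}
The first line holds because $J_i$ is independent of $(M,X_i,W_{-i})$. The second holds because the blocks of $X_i$ are independent of each other and of $W_{-i}$. The last line uses the chain rule, the independence of $X_i$ and $W_{-i}$, and the fact that $T_i$ is a function of $(M,W_{-i})$. Summing over $i$,
\[
\sigma\ge\frac{N(3D^2-1)}{gD}=\Omega\!\left(\frac{ND}g\right)=\Omega\!\left(\frac{n^{3/2}}{\alpha^4}\right).\qedhere
\]
\end{proof}

\section{Conclusion}

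Sampling nodes lets us track the maximum density of an undirected or directed dynamic stream up to a factor $1+\epsilon$, with polylogarithmic worst-case update time and $\tO(m/(d^*)^2)$ space. An undirected subgraph can be reported in $\tO(n)$ space. A directed one requires $\tilde\Theta(n^{3/2})$ space, although neither its density nor the same task without deletions needs more than $\tO(n)$.

We have not optimized the dependence on $\epsilon$. Theorem~\ref{thm:alpha} uses parallel edges during the stream, and we do not know whether it holds without them. Finally, our guarantees assume that the stream does not react to the estimates. It would be interesting to know whether $\tO(n)$ space and $\tO(1)$ update time can be achieved together when it does.

\end{document}
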